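\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\Omega}
\newcommand{\dd}{\delta}
\newcommand{\z}{\zeta}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Kobayashi metric in $\C^2$]{The Sharp Growth Rate of the Kobayashi Metric in the Normal Direction in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smoothly bounded pseudoconvex domain in $\C^2$ whose Kobayashi metric in the normal direction is not bounded below by a multiple of $1/\dd$, where $\dd$ is the distance to the boundary. We also determine how large the loss can be. On every smoothly bounded pseudoconvex domain in $\C^2$ the metric in the normal direction grows faster than $\log\log(1/\dd)/(\dd\log(1/\dd))$, and no better rate holds for all such domains.
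\end{abstract}

\maketitle

\section{Introduction}

The growth of the Kobayashi metric near the boundary is the subject of work of Graham \cite{Graham}, Catlin \cite{Catlin}, Krantz \cite{Kr92,Kr93}, Fu \cite{Fu94,Fu09}, Forn\ae ss--Lee \cite{FL}, Pflug--Zwonek \cite{PZ} and, recently, Edigarian \cite{Ed}. We recall the definition. Throughout, $\D_t=\{\z\in\C:|\z|<t\}$, $\D=\D_1$, and smooth means $C^\infty$.

\begin{definition}
For a point $Q$ of a domain $\W\subset\C^n$ and a vector $X\in\C^n$, the Kobayashi metric $F_K(Q,X)$ is the infimum of the numbers $\alpha>0$ for which there is a holomorphic map $\phi:\D\to\W$ with $\phi(0)=Q$ and $\phi'(0)=X/\alpha$.
\end{definition}

Suppose that $\W$ is bounded with $C^2$ boundary. For $P\in\p\W$ we denote the outward unit normal at $P$ by $\nu$ and put $P_\dd=P-\dd\nu$. An interior ball gives $F_K(P_\dd,\nu)\le1/\dd$ for small $\dd$. The reverse inequality
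\begin{equation}\label{expected}
F_K(P_\dd,\nu)\ge\frac c\dd
\end{equation}
holds on strongly pseudoconvex domains \cite{Graham}, on convex domains (see \cite{Lee}), and at points of finite type of smoothly bounded pseudoconvex domains in $\C^2$ \cite{Catlin}.

Forn\ae ss and Lee \cite{FL} showed that pseudoconvexity does not imply \eqref{expected}. Given $a_n\nearrow\infty$, they found a smoothly bounded pseudoconvex domain in $\C^3$, a boundary point $P$ and a sequence $\dd_n\searrow0$ with
\begin{equation}\label{FL}
F_K(P_{\dd_n},\nu)\le\frac1{a_n\dd_n}.
\end{equation}
Pflug and Zwonek \cite{PZ} showed that one can take $a_n=(\log(1/\dd_n))^\alpha$ for any $\alpha>0$. Edigarian \cite{Ed} developed the construction into a smoothly bounded pseudoconvex domain in $\C^3$ which is not Kobayashi complete. These examples use a singular curve in the complex tangent space, and so they need three variables. The two-dimensional example of Krantz \cite{Kr93} (see \cite[Section 2]{FL}) concerns vectors which become tangential in the limit.

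Without a finite type or convexity assumption, the lower estimates for $F_K(P_\dd,\nu)$ in the literature lose a power of $\dd$. Krantz \cite{Kr92} obtained $c\dd^{-3/4}$, and Fu \cite{Fu94,Fu09} obtained $c\dd^{-5/6}$ for pseudoconvex domains with $C^3$ boundary. Pflug and Zwonek \cite{PZ} obtained $c\dd^{-7/8}$ when there is a plurisubharmonic defining function of class $C^4$. Fu conjectured that every exponent below $1$ is admissible.

We show that \eqref{expected} fails in $\C^2$, and we find the estimate that replaces it. Put
$$
\Lambda(\dd)=\frac{\log(1/\dd)}{\log\log(1/\dd)}.
$$
We prove that every bounded pseudoconvex domain in $\C^2$ with $C^2$ boundary satisfies
\begin{equation}\label{main}
F_K(P_\dd,\nu)\ge\frac c{\dd\Lambda(\dd)},
\end{equation}
and that this is sharp in each class $C^k$, $2\le k<\infty$. For smooth boundaries the result is as follows. \emph{Given $a_n\nearrow\infty$ and $\dd_n\searrow0$, inequality \eqref{FL} holds for infinitely many $n$ on some smoothly bounded pseudoconvex domain in $\C^2$ if and only if}
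\begin{equation}\label{cond}
\liminf_{n\to\infty}\frac{a_n}{\Lambda(\dd_n)}=0.
\end{equation}
By the result of Pflug and Zwonek, \eqref{main} is false in $\C^3$.

The function $\Lambda$ also occurs in \cite[Remark 2.7]{Ed}. There \eqref{main} is proved for smooth pseudoconvex domains of any dimension, and for the normal component of any vector, under the hypothesis $F_K(Q,X)\ge c|X|\operatorname{dist}(Q,\p\W)^{-\e}$. In $\C^2$ this hypothesis forces finite type (see \cite[Section 1]{Fu09}), where \eqref{expected} holds. As in \cite{Ed}, we apply Green's formula to a defining function along an analytic disc. In place of the polynomial approximation used there, we show that a disc through $P_\dd$ is nearly a branched cover of a disc spread without branching over the complex tangent line. The contributions of the different sheets then partly cancel.

Section 2 contains the example. In section 3 we prove four lemmas in one variable, and in section 4 we use them to prove the lower estimates.

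\section{Construction of a domain in $\C^2$}

Like Krantz and Forn\ae ss--Lee, we add up subharmonic functions living on very different scales. The role of the singular curve is played by the function $(1+b\z)e^{-b\z}$, which has a critical point at the origin and vanishes only once.

\begin{theorem}\label{example}
Let $\dd_n\searrow0$.

{\rm(a)} Suppose that $a_n\nearrow\infty$ satisfies \eqref{cond}. Then there are a smoothly bounded pseudoconvex domain $\W\subset\subset\C^2$ and a point $P\in\p\W$ such that \eqref{FL} holds for infinitely many $n$. All other boundary points are strongly pseudoconvex.

{\rm(b)} If $k\ge2$ is an integer and $a_n=\Lambda(\dd_n)/(12k)$, the same is true with a domain whose boundary is of class $C^k$.
\end{theorem}

In particular, the theorem of Forn\ae ss and Lee holds in $\C^2$. Indeed, given $a_n\nearrow\infty$, choose $\dd_n$ satisfying \eqref{cond}, and keep only those $\dd_n$ for which \eqref{FL} holds. Since $a_n$ increases, the renumbered sequence $\dd_n$ satisfies \eqref{FL} for all $n$. The point $P$ is of infinite type by \cite{Catlin}.

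\begin{proof}
We pass to subsequences freely, and in particular we discard initial terms when necessary. Put
$$
L_n=\log\frac1{\dd_n},\qquad b_n=\max\{2a_n\log L_n,\sqrt{L_n}\},\qquad m_n=\frac{\dd_n}{2\log L_n}.
$$
We may assume that $b_n/L_n\to0$ in case (a), and that $b_n=L_n/(6k)$ in case (b). In both cases
\begin{equation}\label{bm}
\sqrt{L_n}\le b_n\le\frac{L_n}{12},\qquad m_nb_n\ge a_n\dd_n,\qquad m_n\log(1+b_n)\le\frac{\dd_n}2.
\end{equation}

Below we construct a subharmonic function $\rho$ on $\D_2$, of class $C^\infty$ in case (a) and $C^k$ in case (b), with $\rho(0)=0$, $d\rho(0)=0$ and arbitrarily small $C^1$ norm. We also construct holomorphic functions $z_n,h_n$ on $\D$, vanishing to order at least two at $0$, such that $|z_n|\le e^{-b_n/2}$, $|h_n|\le2e^{-b_n/2}$ and
\begin{equation}\label{need}
\rho(z_n(\z))\le\tfrac34\dd_n-m_nb_n\re\z+\re h_n(\z),\qquad\z\in\D.
\end{equation}

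Assume this for the moment. Let $\theta(x)=xe^{-1/x}$, $\theta(0)=0$, and define
$$
\W=\{(z,w)\in B(0,2):\ r(z,w)=\re w+\theta(|z|^2+|w|^2)+\rho(z)<0\}.
$$
We have $\theta'>0$ and $\theta''>0$ for $x>0$. So $r_0=r-\rho$ is smooth and convex, and it is strictly plurisubharmonic away from the origin. It has a negative minimum, and $r_0\ge1$ on $\p B(0,2)$. If the $C^1$ norm of $\rho$ is small, then $0$ is a regular value of $r_0+t\rho$ for $0\le t\le1$, and the zero sets stay in a compact subset of $B(0,2)$. Hence $\W$ is diffeomorphic to the convex domain $\{r_0<0\}$ and has the required smoothness and pseudoconvexity. The point $P=0$ lies on $\p\W$, and $\nu=(0,1)$.

Consider the analytic disc
$$
\phi_n(\z)=\bigl(z_n(\z),\,-\dd_n+m_nb_n\z-h_n(\z)\bigr).
$$
For large $n$, \eqref{bm} gives $|\phi_n|^2\le10e^{-b_n}$, and then
$$
\theta(|\phi_n|^2)\le\exp(-e^{b_n}/10)<\dd_n/4.
$$
By \eqref{need}, $\phi_n(\D)\subset\W$. Since $\phi_n(0)=P_{\dd_n}$ and $\phi_n'(0)=m_nb_n\nu$, we obtain \eqref{FL}.

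\medskip
\noindent{\bf Construction of $\rho$.}
Let $\Psi$ be a smooth subharmonic function on $\C$ with $\Psi(x)=\log|x|$ for $|x|\ge1$, for instance a radial regularization of $\log|x|$. Then $\Psi(x)\le\log^+|x|$, and each derivative of $\Psi$ of positive order is bounded. Put $\e_n=e^{-2b_n}$ and
\begin{align*}
\rho_n(z)&=\Psi\bigl(e^{b_n}(1-z/\e_n)\bigr)-b_n+\re z/\e_n,\\
z_n(\z)&=\e_n\bigl(1-(1+b_n\z)e^{-b_n\z}\bigr).
\end{align*}
Then $z_n(0)=z_n'(0)=0$, and $|z_n|\le e^{-b_n/2}$ on $\D$ for large $n$. Since $e^{b_n}|1-z_n/\e_n|=|1+b_n\z|e^{b_n(1-\re\z)}$, we have
\begin{equation}\label{block}
\rho_n(z_n(\z))\le\log(1+b_n)-b_n\re\z+\re z_n(\z)/\e_n,\qquad\z\in\D.
\end{equation}
For $|z|\le\e_n/2$ we have $\rho_n=\re g_n$, where $g_n(z)=\log(1-z/\e_n)+z/\e_n$ vanishes to order two at $0$.

For each $l\ge1$,
$$
\|m_n\rho_n\|_{C^l(\D_2)}\le C_l\,\dd_ne^{3lb_n}.
$$
This tends to $0$ for every $l$ in case (a), and for $l=k$ in case (b). Fix a small number $\dd_0>0$. After passing to a subsequence we have $\dd_1<\dd_0$ and, for all $n\ge1$,
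$$
\|m_n\rho_n\|_{C^n(\D_2)}\le2^{-n-2}\dd_{n-1},\qquad e^{-b_n/2}\le\e_j/2\quad(1\le j<n),
$$
with $C^k$ in place of $C^n$ in case (b). Define
$$
\rho=\sum_{j=1}^\infty m_j\rho_j,\qquad h_n=\frac{m_n}{\e_n}z_n+\sum_{j<n}m_j\,g_j\circ z_n.
$$
The function $\rho$ has the stated regularity, and its $C^1$ norm is at most $\dd_0$. We have $m_n\le\e_n$, and $|g_j'|=|\nabla\rho_j|$ for $|z|\le\e_j/2$. Hence $|h_n|\le2|z_n|$. Finally $\sum_{j>n}m_j|\rho_j|\le\dd_n/4$, so \eqref{need} follows from \eqref{block} and \eqref{bm}.
\end{proof}

\section{Lemmas on the unit disc}

In this section $C$ denotes absolute constants. We write $dA$ for area measure and $d\gamma=\frac1{2\pi}\log\frac1{|\z|}\,dA$ on $\D$. If $v\in C^2(\overline\D)$ and $h$ is the Poisson integral of its boundary values, Green's formula gives
\begin{align}
v(0)&=h(0)-\int_\D\Delta v\,d\gamma,\label{G0}\\
2v_\z(\z)&=2h_\z(\z)+\frac1{2\pi}\int_\D\frac{1-|a|^2}{(\z-a)(1-\bar a\z)}\,\Delta v(a)\,dA(a).\label{G1}
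\end{align}
The first lemma is a standard kind of estimate for positive supersolutions; compare \cite[Lemma 2.4]{Ed}.

\begin{lemma}\label{super}
There is an absolute constant $\beta>0$ such that, if $v\in C^2(\overline\D)$, $v\ge0$ and $\Delta v\le\beta|\nabla v|$, then for $1\le q<2$
$$
\int_\D(|\nabla v|+|\Delta v|)\,d\gamma\le Cv(0),\qquad\int_{\D_{1/2}}|\nabla v|^q\,dA\le\frac{Cv(0)^q}{2-q}.
$$
\end{lemma}

\begin{proof}
Let $I=\int|\nabla v|\,d\gamma$ and $J=h(0)+\int|\Delta v|\,d\gamma$. We have $|\Delta v|\le-\Delta v+2\beta|\nabla v|$, so \eqref{G0} gives $J\le v(0)+2\beta I$. Since $h\ge0$ and $1-|a|^2\le2\log(1/|a|)$, \eqref{G1} gives
\begin{equation}\label{grad}
(1-|\z|)|\nabla v(\z)|\le2h(\z)+2\int_\D\frac{|\Delta v(a)|}{|\z-a|}\,d\gamma(a).
\end{equation}
Integrate this against the radial function $(1-|\z|)^{-1}\log(1/|\z|)$, which belongs to $L^3(\D)$. By H\"older's inequality, $I\le C_1J$ with $C_1$ absolute. For $\beta=1/(4C_1)$ we get $J\le2v(0)$, and the first estimate follows. The second follows from \eqref{grad} and Minkowski's inequality, because $h\le3h(0)$ on $\D_{1/2}$ and $\int_\D|\z-a|^{-q}dA(\z)\le C/(2-q)$.
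\end{proof}

The next lemma says that a disc which almost satisfies a Lipschitz differential equation $dw=\ell\,dz$ almost factors through a disc on which $z$ has no critical points.

\begin{lemma}\label{factor}
Let $z:\D\to\D$ and $w:\D\to\C$ be holomorphic. Suppose that $z(0)=0$ and that $z$ takes each value at most $p$ times. Let $\eta>0$, and suppose that $w'=\ell z'+g$, where $\ell$ and $g$ are continuous on $\D$, $\int_\D|g|^2dA\le\eta^2$, and
$$
|\ell(a)-\ell(b)|\,|z'(a)|\le|w(a)-w(b)|\quad\text{whenever }z(a)=z(b).
$$
Then there are holomorphic maps $\psi:\D_{1/2}\to\D$ and $\Pi:\D\to\D$, both fixing $0$, such that $\Pi'$ has no zeros, $z=\Pi\circ\psi$ on $\D_{1/2}$, and
$$
|w(a)-w(b)|\le6^{85p}\eta\quad\text{whenever }\psi(a)=\psi(b).
$$
\end{lemma}

\begin{proof}
Consider the analytic curve $\Gamma=\{(a,b)\in\D^2:z(a)=z(b)\}$ and the function $W(a,b)=w(a)-w(b)$. We first find a gap in the values of $|W|$ on $\Gamma\cap\D_{1/2}^2$.

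For a holomorphic function $G$ on $\D^2$, let $|dG|^2$ be the measure $\frac i2dG\wedge d\overline G$ on the regular part of $\Gamma$. Both projections of $\Gamma$ to $\D$ are at most $p$-to-one. So the measure
$$
\sigma=\Bigl(1+\frac{|g(a)|^2}{\eta^2}\Bigr)|da|^2+\Bigl(1+\frac{|g(b)|^2}{\eta^2}\Bigr)|db|^2
$$
has total mass at most $2p(\pi+1)$. On $\Gamma$ we have $z'(a)\,da=z'(b)\,db$, hence
$$
dW=(\ell(a)-\ell(b))z'(a)\,da+g(a)\,da-g(b)\,db
$$
and
$$
|dW|^2\le3\bigl(|W|^2|da|^2+|g(a)|^2|da|^2+|g(b)|^2|db|^2\bigr).
$$

We use Lelong's inequality: a closed analytic curve in a ball of radius $t$ which passes through the center has area at least $\pi t^2$ \cite[\S15]{Chirka}. Suppose that $x\in\Gamma\cap\D_{1/2}^2$ and $T=|W(x)|\ge\eta$. Apply the inequality to the graph of $W/T$ over $\Gamma$, in the ball of radius $1/2$ about $(x,W(x)/T)\in\C^3$. With $\Gamma_T=\Gamma\cap\{T/2<|W|<3T/2\}$ we get
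$$
\frac\pi4\le\int_{\Gamma_T}\Bigl(|da|^2+|db|^2+\frac{|dW|^2}{T^2}\Bigr)\le8\sigma(\Gamma_T).
$$
Let $\tau_j=6^j\eta$, $j\ge0$. If $|W|$ takes a value in $(\tau_j,2\tau_j]$ on $\Gamma\cap\D_{1/2}^2$, then the set $\{\tau_j/2<|W|<3\tau_j\}$ has $\sigma$-measure at least $\pi/32$. These sets are disjoint, so this happens for fewer than $85p$ indices $j$. Thus for some $\tau=\tau_j\le6^{85p}\eta$,
\begin{equation}\label{gap}
|W|\notin(\tau,2\tau]\quad\text{on }\Gamma\cap\D_{1/2}^2.
\end{equation}

For $a,b\in\D_{1/2}$ write $a\sim b$ if $z(a)=z(b)$ and $|w(a)-w(b)|\le\tau$. By \eqref{gap} this is an equivalence relation. Let $S$ be the quotient space, $\chi:\D_{1/2}\to S$ the quotient map, and $\tilde z:S\to\D$ the map induced by $z$. The map $\tilde z$ is continuous and open.

Call an open set $V\subset\D_{1/2}$ small if $w(V)$ has diameter at most $\tau/2$. If $V,V'$ are small and some point of $V$ is equivalent to some point of $V'$, then by \eqref{gap} any $b\in V$ and $b'\in V'$ with $z(b)=z(b')$ are equivalent. Since $z$ is open, it follows that $\chi(V)$ is open for small $V$, and that $\tilde z$ maps it homeomorphically onto $z(V)$. It also follows that, if $z(a)=z(a')$ and $a\not\sim a'$, then small neighborhoods of $a$ and $a'$ have disjoint images in $S$. Hence $S$ is Hausdorff.

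Thus $S$ is a connected Riemann surface on which $\tilde z$ is a bounded local biholomorphism, and $\chi$ is holomorphic. By uniformization there is a holomorphic covering $\varpi:\D\to S$ with $\varpi(0)=\chi(0)$. Let $\psi$ be the lift of $\chi$ with $\psi(0)=0$, and let $\Pi=\tilde z\circ\varpi$. If $\psi(a)=\psi(b)$, then $a\sim b$.
\end{proof}

\begin{lemma}\label{descend}
Let $\psi$ be a nonconstant holomorphic function on $\D$, let $h$ be a real harmonic function on $\D$, and let $\tau>0$. Suppose that $|h(a)-h(b)|\le\tau$ whenever $\psi(a)=\psi(b)$. Then there is a real harmonic function $H$ on $\psi(\D_{1/4})$ with $|h-H\circ\psi|\le C\tau$ on $\D_{1/4}$.
\end{lemma}

\begin{proof}
Each $a\in\D$ has an open neighborhood $V_a$ on which $|h-h(a)|\le\tau$, and then $|h-h(a)|\le2\tau$ on $\psi^{-1}(\psi(V_a))$. Patching the constants $h(a)$ by a partition of unity subordinate to the sets $\psi(V_a)$, we get a continuous function $h_0$ on $\psi(\D)$ with $|h-h_0\circ\psi|\le2\tau$.

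Choose a smoothly bounded domain $U$ with $\psi(\overline\D_{1/4})\subset U\subset\subset\psi(\D_{1/2})$, and let $H$ solve the Dirichlet problem on $U$ with boundary values $h_0$. Put
$$
V=\psi^{-1}(U)\cap\D_{3/4},\qquad v=h-H\circ\psi,\qquad M=\sup_{V\cap\D_{1/2}}|v|<\infty.
$$
Every value of $\psi$ on $V$ is also taken on $V\cap\D_{1/2}$, so $|v|\le M+\tau$ on $V$. On $\p V\cap\D_{3/4}$ the values of $\psi$ lie in $\p U$, so $|v|\le2\tau$ there.

The set $\{|\psi|>\sup_{\xi\in U}|\xi|\}$ meets $\D_{1/2}$, and by the maximum principle none of its components is relatively compact in $\D$. Hence there is an arc $E$, disjoint from $V$, which joins $\p\D_{1/2}$ to $\p\D_{3/4}$. By Beurling's projection theorem \cite[Chapter III]{GM}, the harmonic measure of $\p\D_{3/4}$ in $\D_{3/4}\setminus E$ is bounded on $\D_{1/2}\setminus E$ by an absolute constant $\vartheta<1$. The maximum principle on $V$ now gives $M\le2\tau+\vartheta(M+\tau)$. Therefore $M\le C\tau$.
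\end{proof}

The last lemma is the source of the rate $\Lambda$.

\begin{lemma}\label{count}
Let $\psi$ be holomorphic near $\overline\D$, with $|\psi|<1$ and $\psi(0)=\psi'(0)=0$. Suppose that $\max_{|\z|\le1/2}|\psi|\ge e^{-N}$, where $N\ge3$. Then for almost every $\xi\in\D$,
$$
\Biggl|\sum_{a\in\D,\ \psi(a)=\xi}\frac{1-|a|^2}a\Biggr|\le\frac{9N}{\log N}\sum_{a\in\D,\ \psi(a)=\xi}\log\frac1{|a|}.
$$
\end{lemma}

\begin{proof}
Let $\xi\in\D$ lie outside $\psi(\p\D)$ and not be a critical value, so that in particular $\xi\ne0$. Denote the left side by $X$ and the sum on the right by $n$. Write $\psi-\xi=2Be^g$, where $B$ is a finite Blaschke product and $g$ is holomorphic with $\re g\le0$. Then $|B(0)|=e^{-n}$ and $X=|B'(0)/B(0)|$. The Schwarz--Pick lemma gives $X\le2\sinh n$. If $n\le\log N$, the convexity of $\sinh$ gives $X\le nN/\log N$.

Since $\psi(0)=0$, we have $|\psi-\xi|\ge e^{-N}/2$ at some point of $\overline\D_{1/2}$. At that point $-\re g\le N+\log4$, so $-\re g(0)\le3(N+\log4)$ by Harnack's inequality. Because $\psi'(0)=0$,
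$$
X=|g'(0)|\le-2\re g(0)\le9N.
$$
This settles the case $n\ge\log N$.
\end{proof}

\section{The lower estimate in $\C^2$}

\begin{theorem}\label{lower}
Let $\W\subset\subset\C^2$ be a pseudoconvex domain with $C^2$ boundary. There are $c,\dd_0>0$ such that
$$
F_K(P_\dd,\nu)\ge c\,\frac{\log\log(1/\dd)}{\dd\log(1/\dd)},\qquad P\in\p\W,\quad0<\dd<\dd_0.
$$
If the boundary is smooth, then $\dd\Lambda(\dd)F_K(P_\dd,\nu)\to\infty$ as $\dd\to0$, uniformly in $P\in\p\W$.
\end{theorem}

\begin{proof}
After a dilation, $\W$ has diameter less than $1$. Choose unitary coordinates with $P=0$ and $\nu=(0,1)$. In the neighborhood
$$
U_0=\{|z|^2+(\im w)^2<\e_0^2,\ |\re w|<\e_0\}
$$
the domain is given by
$$
r(z,w)=\re w+\rho(z,\im w)<0,
$$
where $\rho(0)=0$, $d\rho(0)=0$ and $|\rho|<\e_0$. The number $\e_0$ and a bound for the $C^2$ norm of $\rho$ can be chosen independent of $P$. If the boundary is smooth, the same holds for each $C^k$ norm.

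Let $\ell=-r_z/r_w$, and let $\lambda$ be the Levi form of $r$ evaluated on the vector $(1,\ell)$. Since $|r_w|\ge1/2$, the function $\ell$ is bounded and Lipschitz. Both $\ell$ and $\lambda$ are independent of $\re w$, so pseudoconvexity gives $\lambda\ge0$ on all of $U_0$. If $f=(z,w)$ is any analytic disc in $U_0$ and $u=r\circ f$, then
\begin{equation}\label{ode}
w'=\ell(f)z'+g,\qquad g=u_\z/r_w(f),\qquad|g|\le|\nabla u|.
\end{equation}
Inserting $f'=z'(1,\ell(f))+(0,g)$ in the Levi form, we get
\begin{equation}\label{levi}
\bigl|\Delta u-4\lambda(f)|z'|^2\bigr|\le C|f'|\,|\nabla u|.
\end{equation}

Let $\phi:\D\to\W$ be holomorphic with $\phi(0)=P_\dd$ and $\phi'(0)=\nu/\alpha$. From now on
$$
f(\z)=(z(\z),w(\z))=\phi(s\z),\qquad\z\in\D_{1/s},
$$
where $s<1/128$ is a small constant depending only on $\W$. The constants $C$ depend only on $\W$ and not on the choice of $s$, and $\dd$ is taken small after $s$ is fixed. We have
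$$
z(0)=z'(0)=0,\qquad w(0)=-\dd,\qquad w'(0)=s/\alpha,
$$
so we must bound $|w'(0)|$ from above. On $\overline\D_{64}$ we have $|f'|\le2s$, and therefore $|f|<\e_0/2$. Put
$$
L=\log(1/\dd),\qquad R=\max_{|\z|\le1/2}|z(\z)|\le s.
$$

By \eqref{levi}, for small $s$ the function $v(\z)=-u(64\z)$ satisfies the hypotheses of Lemma \ref{super}. Moreover $v(0)=\dd$ and $|\nabla v|\le1$. We take $q=2-1/L$, so that $|\nabla v|^2\le|\nabla v|^q$ and $\dd^q=e\dd^2$. The lemma and \eqref{levi} give
\begin{equation}\label{energy}
\int_\D\lambda(f)|z'|^2dA\le C\dd,\qquad\int_{\D_{32}}|\nabla u|^2dA\le\eta^2,
\end{equation}
where $\eta=C\dd\sqrt L\ge\dd$.

\medskip
\noindent{\bf The case $R\le\sqrt\dd$.}
Here we use an omitted ray, as in \cite{Fu09}. Let $Q$ be a holomorphic polynomial with $Q(0)=0$, and let $t\le1/2$. Suppose that on $\D_t$ we have $(z,Q(z))\in U_0$ and $|r(z,Q(z))|\le K$. At a point where $w-Q(z)$ is real,
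$$
0>r(z,w)=w-Q(z)+r(z,Q(z)).
$$
So $w-Q(z)$ omits $[K,\infty)$ on $\D_t$. Subordination to the Koebe function gives
\begin{equation}\label{koebe}
\max_{|\z|\le t/2}|w-Q(z)|\le9(K+\dd).
\end{equation}
If $R\le\sqrt\dd$, we take $Q=0$, $t=1/2$ and $K=C\dd$, and we find $|w'(0)|\le C\dd$.

\medskip
\noindent{\bf Factorization of the disc.}
Suppose now that $R>\sqrt\dd$, and let $N=\log(1/R)$. Then $3\le N\le L/2$. We shall prove
\begin{equation}\label{key}
|w'(0)|\le C\dd\Bigl(\frac N{\log N}+\sqrt L\Bigr),
\end{equation}
which gives the first assertion of the theorem.

Let $p$ be the largest number of times that $z$ takes a value in $\D_{32}$. For any $\xi\in\D$ we have $|z-\xi|\le2$ on $\D_{1/s}$, and $|z-\xi|\ge R/2$ at some point of $\overline\D_{1/2}$. In $\D_{1/s}$ the pseudohyperbolic distance from that point to any point of $\D_{32}$ is at most $33s$. Dividing $z-\xi$ by Blaschke factors, we get $R/2\le2(33s)^p$. Hence, for small $s$,
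$$
6^{85p}\le(4/R)^{1/4}\le2R^{-1/4}.
$$
Put $\tau=2R^{-1/4}\eta$. For small $\dd$ we have $\dd\le\eta\le\tau\le\sqrt\dd<R$.

By \eqref{ode} and \eqref{energy}, and because $\ell$ is Lipschitz and $|z'|\le2s$, Lemma \ref{factor} applies to $f(32\z)$ when $s$ is small. After scaling back we obtain $\psi:\D_{16}\to\D$ with $z=\Pi\circ\psi$, such that $w$ varies by at most $\tau$ on each fiber of $\psi$. Since $\Pi'(0)\ne0$, we have $\psi'(0)=0$. The Schwarz lemma for $\Pi$ gives $|\psi|\ge|z|$. Thus $\psi$ satisfies the hypotheses of Lemma \ref{count}.

Lemma \ref{descend}, applied to $\im w$ on $\D_{16}$, gives a harmonic function $H$ with $|\im w-H\circ\psi|\le C\tau$ on $\D_4$. Let $y$ be the holomorphic function on $\D_4$ with
$$
\im y=\im w-H\circ\psi,\qquad\re y(0)=0.
$$
Then $|y|+|y'|\le C\tau$ on $\D_2$. We replace $f$ by the disc
$$
\tilde f=(z,w-y):\D_2\to U_0,
$$
which need not lie in $\W$. The imaginary part of its second component is $H\circ\psi$, whose gradient vanishes at $0$. Hence
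$$
\tilde f'(0)=0,\qquad y'(0)=w'(0).
$$

For small $s$, the three circles theorem with radii $1/2$, $4$ and $1/s$ gives $|z|\le R^{3/4}$ on $\D_4$. By \eqref{ode} and \eqref{energy}, the norm of $w'$ in $L^2(\D_2)$ is at most $CR^{3/4}$. Therefore on $\overline\D$
\begin{equation}\label{size}
|f|+|\tilde f|\le CR^{3/4},\qquad|\tilde f'(\z)|\le CR^{3/4}|\z|,
\end{equation}
where the factor $|\z|$ comes from the Schwarz lemma.

\medskip
\noindent{\bf Proof of \eqref{key}.}
Let $\tilde u=r\circ\tilde f$ and $\kappa=R^{3/4}\tau=2e^{-N/2}\eta$. From $d\rho(0)=0$ and \eqref{size} we get
\begin{equation}\label{compare}
|\tilde u+\re y-u|=|\rho(z,\im w-\im y)-\rho(z,\im w)|\le C_0\kappa\quad\text{on }\overline\D,
\end{equation}
with $C_0$ depending only on $\W$. By \eqref{levi},
$$
\Delta\tilde u=\mu+E,\qquad\mu=4\lambda(\tilde f)|z'|^2\ge0,\qquad|E|\le C|\tilde f'|\,|\nabla\tilde u|.
$$
Since $\lambda$ is independent of $\re w$, we can write
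$$
\mu=\omega(\psi)|\psi'|^2,\qquad\omega=4\lambda(\Pi,iH)|\Pi'|^2\ge0.
$$
The change of variables $\xi=\psi(a)$ and Lemma \ref{count} now give
\begin{equation}\label{cancel}
\biggl|\frac1{2\pi}\int_\D\frac{1-|a|^2}a\,\mu(a)\,dA(a)\biggr|\le\frac{9N}{\log N}\int_\D\mu\,d\gamma.
\end{equation}

Next we estimate $E$. On $\overline\D$ we have $|\tilde u-u|\le C\tau$ and $|\tilde f'|\le3s$. So for small $s$, Lemma \ref{super} applies to the nonnegative function $C\tau-\tilde u$, whose value at $0$ is at most $\dd+2C\tau$. Together with \eqref{size} this yields
\begin{equation}\label{error}
\int_\D\frac{|E|}{|\z|}\,d\gamma\le CR^{3/4}\int_\D|\nabla\tilde u|\,d\gamma\le C\kappa.
\end{equation}

Let $\tilde h$ be the Poisson integral of $\tilde u|_{\p\D}$. By \eqref{compare} and $u<0$, the harmonic function $h=C_0\kappa-\tilde h-\re y$ is nonnegative on $\D$. From \eqref{G0}, \eqref{compare} and \eqref{error},
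$$
h(0)+\int_\D\mu\,d\gamma=C_0\kappa-\tilde u(0)-\int_\D E\,d\gamma\le\dd+C\kappa.
$$
Since $\tilde u_\z(0)=0$, formula \eqref{G1} at $\z=0$ reads
$$
y'(0)=-2h_\z(0)-\frac1{2\pi}\int_\D\frac{1-|a|^2}a\,(\mu+E)\,dA(a).
$$
Using $|h_\z(0)|\le h(0)$, \eqref{cancel} and \eqref{error}, we conclude that
$$
|w'(0)|=|y'(0)|\le C\frac N{\log N}(\dd+\kappa).
$$
As $N\kappa=2Ne^{-N/2}\eta\le C\dd\sqrt L$, this proves \eqref{key}.

\medskip
\noindent{\bf Smooth boundaries.}
Fix an integer $k\ge2$. The constants $C_k$, and the required smallness of $\dd$, now depend on $k$ and $\W$. If $R>\dd^{1/k}$, then $N<L/k$, and \eqref{key} gives $|w'(0)|\le C\dd\Lambda(\dd)/k$ with $C$ independent of $k$. Since $k$ is arbitrary and $\Lambda(\dd)\to\infty$, it remains to prove that
\begin{equation}\label{smallR}
|w'(0)|\le C_k\dd\qquad\text{if }0<R\le\dd^{1/k}.
\end{equation}

Choose $Q(\xi)=\sum_{j=2}^kc_j\xi^j$ so that $\Phi(\xi)=r(\xi,Q(\xi))$ satisfies $\p_\xi^j\Phi(0)=0$ for $0\le j\le k$. Because $d\rho(0)=0$, these equations determine the $c_j$ successively, and $|c_j|\le C_k$. Let $T$ be the Taylor polynomial of $\Phi$ of degree $k$ at $0$. It has no harmonic terms. Put $X(t)=\max_{|\z|\le t}|w-Q(z)|$. For a fixed $t\in(0,1/4]$ let
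$$
m=\max_{|\z|\le t}|z|\le R,\qquad\|T\|=\max_{|\xi|\le m}|T|,\qquad Y=z(\D_{2t})\cap\D_m.
$$

The area of $Y$ is at least $\pi\e^2m^2$ for an absolute constant $\e\in(0,1/4)$. Indeed, otherwise $z$ omits on $\D_{2t}$ a value in each of the two discs of radius $\e m$ centered at $\pm2\e m$. Schottky's theorem then gives $m\le C\e m$ with $C$ absolute, which is false for small $\e$. It follows that
\begin{equation}\label{remez}
\|T\|\le C_k\int_Y|\Delta T|\,dA.
\end{equation}
To see this, scale to $m=1$. The Laplacian is injective on polynomials without harmonic terms. Moreover, by compactness, a polynomial of degree at most $k$ with supremum norm $1$ on $\D$ has modulus at least $1/C_k$ on $\D$ outside a set of area $\pi\e^2/2$.

Apply \eqref{levi} to the disc $\xi\mapsto(\xi,Q(\xi))$. On $\D_m$ we have $|\nabla\Phi|\le C_k(\|T\|/m+m^k)$ and $|\Delta\Phi-\Delta T|\le C_km^{k-1}$. Since $\lambda$ is now Lipschitz, we obtain, for $\z\in\D_{2t}$ with $\xi=z(\z)\in Y$,
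$$
|\Delta T(\xi)|\le4\lambda(f(\z))+C_k\bigl(X(2t)+\|T\|/m+m^{k-1}\bigr).
$$
We integrate over $Y$ and use \eqref{energy} and \eqref{remez}:
$$
\|T\|\le C_k\bigl(\dd+m^2X(2t)+m\|T\|+m^{k+1}\bigr).
$$
As $m\le\dd^{1/k}$, the term $m\|T\|$ can be absorbed, and $m^{k+1}\le\dd$. Thus $|\Phi|\le C_k(\dd+R^2X(2t))$ on $\overline\D_m$, and \eqref{koebe} gives
$$
X(t/2)\le C_k\bigl(\dd+R^2X(2t)\bigr).
$$
Starting from $X(1/2)\le C_k$ and taking $t=4^{-1},\dots,4^{-k}$, we get
$$
X(4^{-k}/2)\le C_k(\dd+R^{2k})\le C_k\dd.
$$
The derivative of $w-Q(z)$ at $0$ is $w'(0)$, so Cauchy's estimate proves \eqref{smallR}.
\end{proof}

Theorems \ref{example} and \ref{lower} together give the characterization stated in the introduction.

\begin{corollary}
Let $a_n\nearrow\infty$ and $\dd_n\searrow0$. There are a smoothly bounded pseudoconvex domain $\W\subset\subset\C^2$ and a point $P\in\p\W$ with $F_K(P_{\dd_n},\nu)\le1/(a_n\dd_n)$ for infinitely many $n$ if and only if
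$$
\liminf_{n\to\infty}\,a_n\,\frac{\log\log(1/\dd_n)}{\log(1/\dd_n)}=0.
$$
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Catlin} D. W. Catlin, \emph{Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z. 200 (1989), 429--466.

\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{Ed} A. Edigarian, \emph{Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample}, arXiv:2610.28833 (2026).

\bibitem{FL} J. E. Forn\ae ss and L. Lee, \emph{Asymptotic behavior of the Kobayashi metric in the normal direction}, Math. Z. 261 (2009), 399--408; arXiv:0911.2263.

\bibitem{Fu94} S. Fu, \emph{Some estimates of Kobayashi metric in the normal direction}, Proc. Amer. Math. Soc. 122 (1994), 1163--1169.

\bibitem{Fu09} S. Fu, \emph{The Kobayashi metric in the normal direction and the mapping problem}, Complex Var. Elliptic Equ. 54 (2009), 303--316; arXiv:0810.1063.

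\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{Graham} I. Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with smooth boundary}, Trans. Amer. Math. Soc. 207 (1975), 219--240.

\bibitem{Kr92} S. G. Krantz, \emph{The boundary behavior of the Kobayashi metric}, Rocky Mountain J. Math. 22 (1992), 227--233.

\bibitem{Kr93} S. G. Krantz, \emph{Geometric Analysis and Function Spaces}, CBMS Regional Conf. Ser. in Math. 81, Amer. Math. Soc., 1993.

\bibitem{Lee} L. Lee, \emph{Asymptotic behavior of the Kobayashi metric on convex domains}, Pacific J. Math. 238 (2008), 105--118.

\bibitem{PZ} P. Pflug and W. Zwonek, \emph{Boundary behavior of the Kobayashi--Royden metric in smooth pseudoconvex domains}, Michigan Math. J. 60 (2011), 399--407; arXiv:0909.5604.

\end{thebibliography}

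\end{document}
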